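\documentclass[pra,amsmath,amssymb,amsfonts,nofootinbib]{revtex4}
\usepackage{bbm}

\newcommand{\M}{{\cal M}}
\newcommand{\I}{{\cal I}}
\newcommand{\K}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cR}{{\cal R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\id}{{\rm id}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\avr}[1]{\langle#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\newcommand{\dn}[1]{\|#1\|_\diamond}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
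\newenvironment{proof}{\vspace{1.5ex}\par\noindent\textbf{Proof }}%
    {\hspace*{\fill}$\Box$\vspace{1.5ex}\par}
\newenvironment{remark}{\vspace{1.5ex}\par\noindent{\it Remark }}%
    {\vspace{1.5ex}\par}

\begin{document}

\title{{\sc\Large Dividing Many Quantum Channels}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum channel is \emph{infinitesimal divisible} if it is a limit of
solutions of time-dependent Lindblad equations. Wolf and Cirac asked how
this property behaves under tensor products. We show that the distance
from it generically vanishes in large systems. For every channel $N$ of
full Kraus rank, $N^{\otimes n}$ is exponentially close in diamond norm
to an infinitesimal divisible channel, without any ancilla. So is
$\Phi N^{\otimes n}$, uniformly over all channels $\Phi$. Convergence
also holds for almost all channels of each Kraus rank not smaller than
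the dimension. For qubits the answer is complete: tensor powers approach
the infinitesimal divisible channels unless the channel is unital and of
Kraus rank three. Among Markovian $N$ in any dimension, the uniform
statement fails only for pure dephasing, and for thermal relaxation of
qubits it sets in at a noise strength of order $n^{-1/2}$. Exact
infinitesimal divisibility can be activated by a second copy, but a
determinant inequality excludes it for all powers of an open set of
channels.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

Process tomography describes an open quantum system by a channel, which
relates its states at two times and says nothing about what happened in
between. Some channels nevertheless prove that the environment had a
memory, because no Lindblad equation produces them, however its
coefficients depend on time. Wolf and Cirac \cite{WC} identified the
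channels that do arise in this way, called them \emph{infinitesimal
divisible}, and characterized them for a qubit. In every dimension an
open set of channels is left out. Divisibility has since become one of
the standard ways of defining and detecting non-Markovian dynamics
\cite{snapshot,RHP}.

Here we ask what remains of this distinction in a system of many parts.
The first case to understand is that of $n$ copies of one channel, and
the behaviour of divisibility under tensor products is the question with
which \cite{WC} ends. We find that for generic channels the distinction
disappears. More is true. Suppose that each of $n$ particles first
suffers a generic noise $N$, which may be arbitrarily weak, and that an
\emph{arbitrary} channel $\Phi$ then acts on all of them. There is a
time-dependent Lindblad equation for these particles alone whose solution
$\Lambda$ satisfies
\be\label{eq:intro}
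\dn{\Phi\,N^{\otimes n}-\Lambda}\leq Ce^{-cn},
\ee
where $C,c>0$ depend only on $N$. The bound persists if $\Phi$ also acts
on any number of noiseless particles. A snapshot can therefore reveal
memory in such a process only if its precision is exponential in $n$. We
say that the noise $N$ is \emph{masking}.

The sections and their results are as follows.
\begin{itemize}
\item Sec.\ref{sec:pre} fixes the notation and defines the distances
we study.
\item Sec.\ref{sec:det} proves a determinant inequality that is stable
under tensor powers. It shows that the error in Eq.(\ref{eq:intro})
cannot in general be smaller than exponential.
\item Sec.\ref{sec:mask} contains the main result,
Eq.(\ref{eq:intro}) (Thm.\ref{thm:main}). It also proves masking for
almost all channels on $\C^d$ of each Kraus rank $r\geq d$
(Thm.\ref{thm:lowrank}).
\item Sec.\ref{sec:obs} derives a lower bound that does not decay with
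the dimension. With it we classify the Markovian masking channels in
every dimension, and we find a channel $T$ that is not infinitesimal
divisible although $T\otimes T$ is.
\item Sec.\ref{sec:qubit} determines all qubit channels whose tensor
powers become infinitesimal divisible in the limit
(Thm.\ref{thm:qubit}). They include channels that admit no non-trivial
factorization at all. It then shows that relaxation with probability $p$
per qubit masks memory when $np^2$ is large and fails to do so when
$np^2$ is small (Thm.\ref{thm:threshold}).
\end{itemize}

Let us place this among earlier work. Beyond the qubit case
\cite{WC,DZP}, Caro and Graswald \cite{CG} gave necessary conditions for
infinitesimal divisibility in terms of singular values, and Davalos and
Ziman \cite{DZ} and vom Ende \cite{vE} studied when a simple factor can
be split off a channel. The time-independent problem is NP-hard
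\cite{CEW}. Tensor powers of whole trajectories were studied in
\cite{BCF}; our statements concern the endpoint only. The analogous
many-copy question for mixtures of unitaries has a negative answer
\cite{HM}.

Several ideas in the proofs have precedents. That spare levels or an
ancilla allow a master equation to produce any map is known classically
\cite{OKW} and, with feedback, for quantum systems \cite{LV}; see also
\cite{KL}. That non-unital noise can supply clean ancillas is the
principle of the quantum refrigerator \cite{fridge}. Our task differs in
that every input, on the whole Hilbert space, must still be mapped
correctly, and the noise may be unital. Simulating a channel through a
smaller system is the subject of \cite{QRST} and is governed by the
entanglement of purification \cite{THLD}. Our lower bounds use robust
versions of two cases in which that quantity is known to be maximal:
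perfectly correlated bases \cite{THLD} and symmetric supports \cite{CW}.

\section{Preliminaries}\label{sec:pre}

Let $\M_d$ be the $d\times d$ matrices, $d\geq2$, and write
$\Ad_K(\rho)=K\rho K^\dagger$. An \emph{operation} is a completely
positive trace non-increasing map, and a \emph{channel} is a trace
preserving one. Products of maps are compositions, $T^*$ is the dual of
$T$, and $\Sigma\leq T$ means that $T-\Sigma$ is completely positive. We
write $\tau_T$ for the result of applying $T$ to half of a maximally
entangled state. The symbols $\|\cdot\|$, $\|\cdot\|_p$ and
$\dn{\cdot}$ denote the operator, Schatten and diamond norms. For an
operator or map $X$ on one site, $\hat X=\frac1k\sum_{i=1}^kX_i$ is its
average over the $k$ sites under consideration.

A channel $T=\sum_a\Ad_{K_a}$ has the dilation $T=\tr_E\Ad_V$ with
$V=\sum_aK_a\otimes|a\rangle$. We attach three spaces to it:
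\be
\K(T)={\rm span}\{K_a\},\qquad
\cS(T)={\rm span}\{K_a^\dagger K_b\},\qquad
\cR(T)=\{L:\K(T)L\subseteq\K(T)\}.
\ee
The dimension of $\K(T)$ is the Kraus rank. The Hermitian elements of
$\cS(T)$ are the operators $V^\dagger yV$ with $y$ a Hermitian operator
on the environment $E$.

A channel is \emph{Markovian} if it equals $e^{\cL}$ for a Lindblad
generator
\be\label{eq:lind}
\cL(\rho)=K\rho+\rho K^\dagger+\sum_jL_j\rho L_j^\dagger,\qquad
\cL^*(\1)=0.
\ee
The $L_j$ can always be chosen traceless \cite{GKS}. Consider the
channels that can be written, for every $\epsilon>0$, as a finite
product of channels within $\epsilon$ of the identity. The closure of
this set is the set $\I$ of \emph{infinitesimal divisible} channels. It
contains the unitary conjugations and is closed under products and
tensor products. By \cite[Thm.16]{WC}, $\I$ is also the closure of the
finite products of Markovian channels.

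\begin{definition}[Asymptotic divisibility and masking]
For channels $T$ and $N$ put
\be
\nu(T)=\min_{\Lambda\in\I}\dn{T-\Lambda},\qquad
\nu_n(N)=\sup_\Phi\,\nu\big(\Phi\,(N^{\otimes n}\otimes\id)\big).
\ee
Here $\id$ acts on a further system of any finite dimension, and $\Phi$
ranges over all channels on the total system. We call $T$
\emph{asymptotically divisible} if $\nu(T^{\otimes n})\to0$, and $N$
\emph{masking} if $\nu_n(N)\to0$.
\end{definition}
It follows from the definition that, for every channel $A$,
\be\label{eq:mono}
\nu(N^{\otimes n})\leq\nu_n(N),\qquad \nu_{n+1}(N)\leq\nu_n(N),\qquad
\nu_n(AN)\leq\nu_n(N).
\ee

Three standard estimates will be used repeatedly. First,
$\dn{\Ad_V-\Ad_W}\leq2\|V-W\|$ for contractions $V,W$. For an operation
$\Sigma$ and a projector $P$ this gives
\be\label{eq:gentle}
\dn{\Sigma-\Ad_{\1-P}\Sigma}\leq2\|\Sigma^*(P)\|^{1/2},\qquad
\dn{\Sigma-\Sigma\Ad_{\1-P}}\leq2\|P\Sigma^*(\1)P\|^{1/2}.
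\ee
Second, if $T,\Lambda$ are channels and $\Sigma\leq\Lambda$ is an
operation, then
$\dn{\Lambda-\Sigma}=\|\1-\Sigma^*(\1)\|\leq\dn{T-\Sigma}$, and hence
\be\label{eq:dom}
\dn{T-\Lambda}\leq2\dn{T-\Sigma}.
\ee
Third, let $\psi,\tilde\psi$ purify the states $\tau,\tilde\tau$, the
second purifying space being at least as large as the first. By
Uhlmann's theorem and the Fuchs--van de Graaf inequality \cite{NC},
there is an isometry $U$ between these spaces with
\be\label{eq:uhl}
\|U\psi-\tilde\psi\|^2\leq\|\tau-\tilde\tau\|_1.
\ee

The only way in which we exploit empty levels is the following quantum
form of the hidden-state construction of \cite{OKW}.

\begin{lemma}[Decay into a complement]\label{lem:decay}
Let $P\neq\1$ be a projector and $\Sigma=\Ad_{\1-P}\Sigma\Ad_P$ an
operation. Then $\Sigma\leq\Lambda$ for some $\Lambda\in\I$.
\end{lemma}
\begin{proof}
Add to $\Sigma$ the map
$\rho\mapsto\tr[(P-\Sigma^*(\1))\rho]\,\sigma$, where the state $\sigma$
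is supported in $\1-P$. We may thus assume $\Sigma^*(\1)=P$. Then
$\cL=\Sigma-\frac12\{P,\cdot\}$ is a Lindblad generator, and
$e^{t\cL}=\Ad_{\1-P+e^{-t/2}P}+(1-e^{-t})\Sigma$ converges to
$\Lambda=\Ad_{\1-P}+\Sigma$.
\end{proof}

\section{Determinants}\label{sec:det}

We first explain why an approximation is unavoidable. The condition
$\det T\geq0$ of \cite{WC} is of no use for this purpose, since it holds
for every $T\otimes T$. The following analogue of Goodman's inequality
for stochastic matrices \cite{Goodman} does survive tensor powers. Later
proofs do not depend on it.

\begin{theorem}[A tensor stable determinant bound]\label{thm:det}
Every $T\in\I$ on $\M_d$ satisfies
\be\label{eq:goodman}
|\det T|^{1/d^2}\leq\|\tau_T\|.
\ee
If a channel $T$ violates this inequality, then
$\nu(T^{\otimes n})\geq e^{-Cn}$ for some $C$ and all $n\geq1$.
\end{theorem}
\begin{proof}
Take the $L_j$ in Eq.(\ref{eq:lind}) traceless. The map $\Ad_{L_j}$ has
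trace $|\tr L_j|^2=0$, so $\det e^{\cL}=\det\Ad_{e^K}=|\det e^K|^{2d}$.
The Dyson series shows that $\Ad_{e^K}\leq e^{\cL}$. For a product $T$
of Markovian channels there is therefore a matrix $M$ with $\Ad_M\leq T$
and $\det T=|\det M|^{2d}$. Consequently
$\|\tau_T\|\geq\tr[M^\dagger M]/d\geq|\det M|^{2/d}$, which is
Eq.(\ref{eq:goodman}). It extends to $\I$ by continuity.

Passing from $T$ to $T^{\otimes n}$ raises both sides of
Eq.(\ref{eq:goodman}) to the power $n$. A violation thus implies
$\nu(T^{\otimes n})>0$ for all $n$, and also that $T$ is invertible.
Suppose that $\Lambda\in\I$ and
$\dn{\Lambda-T^{\otimes n}}\leq e^{-Cn}$, where $e^{-C}$ is smaller than
both $\|\tau_T\|$ and $1/(2\dn{T^{-1}})$. Then
$\|\tau_\Lambda\|\leq2\|\tau_T\|^n$, and all eigenvalues of
$(T^{-1})^{\otimes n}\Lambda$ have modulus at least $1/2$.
Eq.(\ref{eq:goodman}) for $\Lambda$ gives
$|\det T|^{n/d^2}\leq4\|\tau_T\|^n$, which is false for large $n$.
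Increasing $C$ covers the remaining $n$.
\end{proof}

\begin{example}\label{ex:det}
The channel $T(\rho)=(\rho^T+\1\tr\rho)/(d+1)$ has
$\|\tau_T\|=2/(d(d+1))$ and $|\det T|^{1/d^2}=(d+1)^{-1+1/d^2}$. Hence
Eq.(\ref{eq:goodman}) fails on a non-empty open set of channels in every
dimension.
\end{example}

\section{Masking Channels}\label{sec:mask}

A Markovian evolution can imitate a memory if part of the system is free
to serve as one. At the outset no part is free, since every input is
allowed. We will divide the noisy sites into two groups. The noise on
the first group empties a small subspace. The noise on the second group
destroys so much information that the rest fits into that subspace.

\subsection{\bf Vacancies and compression}

\begin{definition}
A channel $T$ on $\M_D$ has an \emph{$(f,\epsilon)$-vacancy} if there is
a projector $F$ of rank at least $fD$ with $\|T^*(F)\|\leq\epsilon$. It
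is \emph{$(f,\delta)$-compressible} if there are operations
$\cE:\M_D\to\M_r$ and $\cD:\M_r\to\M_D$ with $1\leq r\leq fD$ and
$\dn{T-\cD\cE}\leq\delta$.
\end{definition}

The information has to leave the small subspace again at the end. The
next lemma provides the room for this, whatever $\Phi$ is.

\begin{lemma}[Small inputs leave a vacancy]\label{lem:room}
For every operation $\cD:\M_r\to\M_D$ with $r\leq D$ there is a
projector $F$ of rank $r$ with $\|\cD^*(F)\|\leq8r/D$.
\end{lemma}
\begin{proof}
Let $F$ be a Haar random projector of rank $r$ and $X=\cD^*(F)$. For a
unit vector $\phi\in\C^D$,
\[
\E\,\avr{\phi|F|\phi}^r=\prod_{i=0}^{r-1}\frac{r+i}{D+i}\leq(2r/D)^r.
\]
By convexity, $\E\avr{\psi|X|\psi}^r\leq(2r/D)^r$ for every unit vector
$\psi\in\C^r$. On the other hand, keeping only the top eigenvector of
$X\geq0$ shows that the average of $\avr{\psi|X|\psi}^r$ over $\psi$ is
at least $\|X\|^r\binom{2r-1}{r}^{-1}\geq(\|X\|/4)^r$. Thus
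$\E\|X\|^r\leq(8r/D)^r$.
\end{proof}

\begin{proposition}[Masking criterion]\label{prop:crit}
Let $B\in\I$ have an $(f,\epsilon)$-vacancy, and let a channel $T$ on a
second system be $(f,\delta)$-compressible. Then every channel $\Phi$
satisfies
\be
\nu\big(\Phi\,(B\otimes T\otimes\id)\big)\leq
2\delta+4\sqrt\epsilon+12\sqrt f.
\ee
\end{proposition}
\begin{proof}
We may assume $f<1$. Let $D$ be the total dimension and put
\[
B'=B\otimes\id\otimes\id,\qquad \cE'=\id\otimes\cE\otimes\id,\qquad
\cD'=\Phi\,(\id\otimes\cD\otimes\id).
\]
The map $\cD'\cE'B'$ is within $\delta$ of the target, and the output
space of $\cE'$ has some dimension $r\leq fD$. The vacancy provides a
projector $P$ of rank $r$ with $\|B'^*(P)\|\leq\epsilon$. Identify the
output space of $\cE'$ with the range of $P$. By Lem.\ref{lem:room}
there is a unitary $U$ such that $P'=UPU^\dagger$ satisfies
$\|\cD'^*(P')\|\leq8f$.

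The operation $\cE'\Ad_{\1-P}$ leads from $\1-P$ to $P$, and
$\Ad_{(\1-P)U^\dagger}\cD'\Ad_P$ leads from $P$ to $\1-P$. By
Lem.\ref{lem:decay} they are dominated by channels
$\Lambda_1,\Lambda_2\in\I$, respectively. Therefore
\[
\Sigma:=\Ad_{\1-P'}\cD'\cE'\Ad_{\1-P}B'\ \leq\
\Ad_U\Lambda_2\Lambda_1B'\ \in\ \I .
\]
By Eq.(\ref{eq:gentle}), $\Sigma$ is within
$\delta+2\sqrt\epsilon+2\sqrt{8f}$ of the target. Now apply
Eq.(\ref{eq:dom}).
\end{proof}

A non-unital channel cannot have a maximally mixed input and a maximally
mixed output at once. On many copies, either the input or the output
should thus lie in a small subspace. Measuring which case holds could
disturb the state, but not if the environment already knows the answer.

\begin{lemma}[Compression]\label{lem:comp}
Let $B$ be a channel on $\M_d$. Suppose that a Hermitian $O$ satisfies
$\tr[OB(\1)]\neq\tr O$ and $B^*(O)\in\cS(B)$. Then there is $c>0$ such
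that $B^{\otimes l}$ is $(e^{-cl},e^{-cl})$-compressible for all large
$l$.
\end{lemma}
\begin{proof}
As $\1\in\cS(B)$, we may assume $\tr O=0$ and $m:=\tr[OB(\1)]/d>0$. Let
$V$ dilate $B$, and choose a Hermitian $y$ on $E$ with
$V^\dagger yV=V^\dagger OV$. Put $W=V^{\otimes l}$, and let $\Pi$ be the
spectral projector for $\hat y\leq m/2$. Then
\[
B^{\otimes l}=\Theta_1+\Theta_2,\qquad \Theta_1=\tr_E\Ad_{\Pi W},\qquad
\Theta_2=\tr_E\Ad_{(\1-\Pi)W}.
\]
Let $P_2$ be the spectral projector for $\hat O>m/4$. We claim that, for
some $a>0$,
\be\label{eq:three}
\tr\Theta_1^*(\1)\leq d^le^{-al},\qquad \tr P_2\leq d^le^{-al},\qquad
\|\Theta_2^*(\1-P_2)\|\leq e^{-al}.
\ee
The first two bounds follow from Hoeffding's inequality: for the
maximally mixed input the $y_i$ are independent with mean $m$, and in
the maximally mixed state the $O_i$ are independent with mean $0$. For
the third, $\hat y$ and $\hat O$ commute, so
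$(\1-P_2)\otimes(\1-\Pi)\leq e^{sl(\hat y-\hat O-m/4)}$ for $s>0$. Hence
\[
\|\Theta_2^*(\1-P_2)\|\leq
\big(e^{-sm/4}\|V^\dagger e^{s(y-O)}V\|\big)^l .
\]
The term linear in $s$ in $V^\dagger e^{s(y-O)}V$ vanishes, so the
bracket is below one for small $s$.

Let $P_1$ be the spectral projector for $\Theta_1^*(\1)>e^{-al/2}$. Its
rank is at most $d^le^{-al/2}$. Put $Q=P_1\Theta_1^*(\1)^{1/2}$ and
$\cE=\Ad_Q\oplus\Ad_{P_2}\Theta_2$. This is an operation into a space of
dimension $\tr P_1+\tr P_2$. Let $\cD$ apply $\Theta_1\Ad_{Q^{-1}}$ to
the first diagonal block and the inclusion to the second, where $Q$ is
inverted on its range. Then $\cD$ is trace preserving and
$\cD\cE=\Theta_1\Ad_{P_1}+\Ad_{P_2}\Theta_2$. By
Eqs.(\ref{eq:gentle},\ref{eq:three}) this is within $4e^{-al/4}$ of
$B^{\otimes l}$.
\end{proof}

\subsection{\bf Generic channels}

We can now prove the main result. Its first step splits off a small
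factor, as in \cite[Thm.11]{WC} and \cite{DZ,vE}. The point is to choose
this factor non-unital, even when $N$ is unital.

\begin{theorem}[Generic noise is masking]\label{thm:main}
Let $N$ be a channel on $\M_d$ of Kraus rank $d^2$ or, more generally,
one for which $\cR(N)$ contains a non-normal matrix. Then there are
$C,c>0$ such that, for all $n$,
\be
\nu(N^{\otimes n})\leq\nu_n(N)\leq Ce^{-cn}.
\ee
\end{theorem}
\begin{proof}
Full Kraus rank gives $\cR(N)=\M_d$, so in either case we can fix a
non-normal $L\in\cR(N)$. For small $t\geq0$ define
\be
h_t=e^{-t\Ad_{L^\dagger}}(\1)>0,\qquad
B_t=\Ad_{h_t^{1/2}}\,e^{t\Ad_L}.
\ee
The $B_t$ are invertible channels that depend continuously on $t$, and
$B_0=\id$. For $s\leq t$ the map
$B_tB_s^{-1}=\Ad_{h_t^{1/2}}e^{(t-s)\Ad_L}\Ad_{h_s^{-1/2}}$ is a channel
as well. Hence $B_t\in\I$.

Take linearly independent Kraus operators $K_a$ of $N$. The maps
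$\rho\mapsto\sum_{ab}c_{ab}K_a\rho K_b^\dagger$ with Hermitian
$(c_{ab})$ form a real vector space. It is invariant under right
multiplication by $\Ad_L$, because $L\in\cR(N)$. So $Ne^{-t\Ad_L}$ lies
in this space, with a coefficient matrix that tends to the identity as
$t\to0$. For small $t$ it is completely positive, and then
$A=NB_t^{-1}$ is a channel. By Eq.(\ref{eq:mono}) it suffices to bound
$\nu_n(B_t)$.

We check the hypotheses of Lem.\ref{lem:comp} for the observable
$h_t^{-1}$. The Kraus operators of $B_t$ are multiples of
$h_t^{1/2}L^j$, $j\geq0$. For $t>0$ the space $\cS(B_t)$ is therefore
invariant under $\Ad_{L^\dagger}$, and it contains
$e^{t\Ad_{L^\dagger}}(\1)=B_t^*(h_t^{-1})$. Moreover
$h_t^{-1}=\1+tL^\dagger L+O(t^2)$, while
$B_t(\1)-\1=t[L,L^\dagger]+O(t^2)$ is traceless. Thus
\be
\tr\big[h_t^{-1}(B_t(\1)-\1)\big]
=-\tfrac12t^2\big\|[L,L^\dagger]\big\|_2^2+O(t^3),
\ee
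which is non-zero for small $t>0$. Fix such a $t$ and write $B=B_t$.
Then $B^{\otimes l}$ is $(e^{-al},e^{-al})$-compressible for some $a>0$
and large $l$.

Since $B(\1)\neq\1$, some unit vector $v$ has
$\theta:=\avr{v|B(\1)|v}<1$. Then
$\|B^*(\kb vv)\|\leq\tr B^*(\kb vv)=\theta$, so the projector
$\kb vv^{\otimes k}$ is a $(d^{-k},\theta^k)$-vacancy of
$B^{\otimes k}$. Put $k=\lfloor\kappa n\rfloor$ and $l=n-k$, with
$\kappa>0$ so small that $e^{-al}\leq d^{-k}$. Prop.\ref{prop:crit}
gives $\nu_n(B)\leq2e^{-al}+4\theta^{k/2}+12e^{-al/2}$ for large $n$.
\end{proof}

Together with Thm.\ref{thm:det} and Exp.\ref{ex:det}, this shows that
$-\ln\nu(T^{\otimes n})$ is exactly of order $n$ on an open set of
channels.

\subsection{\bf Channels of lower Kraus rank}

A channel of lower Kraus rank may have no non-unitary factor in $\I$. A
vacancy must then be created by a process that is not part of the
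channel and that the channel fails to notice. We use a single excitation
at a random site, which is added only when nearly all sites are in the
same state. The condition on $\cS(N)$ below is familiar from quantum
metrology \cite{DKG}.

\begin{lemma}[An unnoticed vacancy]\label{lem:vac}
Suppose that $\cS(N)=\M_d$ and that $N(\kb00)$ is invertible for some
unit vector $|0\rangle$. For every $\epsilon>0$ there are $k$ and a
Markovian channel $B$ on $k$ sites that has a
$(d^{-k},\epsilon)$-vacancy and satisfies
$\dn{N^{\otimes k}B-N^{\otimes k}}\leq\epsilon$.
\end{lemma}
\begin{proof}
Let $H=\1-\kb00$, and let $R(\rho)=\kb11\tr\rho$ with
$|1\rangle\perp|0\rangle$. For a positive integer $s$ put
$g=(\1-\hat H)^s$ and
\be
\cL=\hat R\Ad_g-\tfrac12\{g^2,\cdot\}=\cL_1+\cL_2,\qquad
\cL_1=\Ad_g-\tfrac12\{g^2,\cdot\},\qquad \cL_2=(\hat R-\id)\Ad_g.
\ee
This is a Lindblad generator, and $F=\kb00^{\otimes k}$ satisfies
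$\cL^*(F)=-F$. So $B=e^{t\cL}$ has the required vacancy once
$e^{-t}\leq\epsilon$. Since
$\dn{N^{\otimes k}(B-\id)}\leq t\dn{N^{\otimes k}\cL}$, it remains to
make $\dn{N^{\otimes k}\cL}$ arbitrarily small. We let $k\to\infty$
first and then $s\to\infty$.

Let $V$ dilate $N$ and $W=V^{\otimes k}$. If $y$ is Hermitian on $E$ and
$Y=V^\dagger yV$, then
\be\label{eq:intertwine}
\|\hat yW-W\hat Y\|^2=\|W^\dagger\hat y^2W-\hat Y^2\|\leq\|y\|^2/k,
\ee
because the terms on two different sites cancel. By assumption
$H=V^\dagger hV$ for a Hermitian $h$ on $E$. With $g'=(\1-\hat h)^s$,
Eq.(\ref{eq:intertwine}) shows that $\|Wg-g'W\|$ and $\|Wg^2-g'^2W\|$
tend to zero as $k\to\infty$. The map
$\Ad_{g'}-\frac12\{g'^2,\cdot\}$ acts on the environments and is
annihilated by $\tr_E$. Hence $\dn{N^{\otimes k}\cL_1}\to0$.

The vector $V|0\rangle$ has Schmidt rank $d$. There is therefore a
Hermitian $y$ on $E$ such that $\Delta_1(\rho)=\tr_E[yV\rho V^\dagger]$
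agrees with $N(R-\id)$ on $\kb00$. Put $\Delta_2=N(R-\id)-\Delta_1$ and
$Y=V^\dagger yV$. Then $\Delta_2(\kb00)=0$ and $\avr{0|Y|0}=0$. The map
$N^{\otimes k}\cL_2$ splits into contributions of $\Delta_1$ and
$\Delta_2$, and we bound both by means of
$\|\hat H^{1/2}g\|\leq s^{-1/2}$.

For a unit vector $\phi$, possibly entangled with a reference,
$\Delta_2$ on site $i$ annihilates the projection of $g\kb\phi\phi g$
onto $\1-H_i$. So the contribution of $\Delta_2$ has trace norm at most
\[
\frac2k\dn{\Delta_2}\sum_i\|H_ig\phi\|\leq2\dn{\Delta_2}\,s^{-1/2}.
\]
The contribution of $\Delta_1$ is
$\rho\mapsto\tr_E[\hat yWg\rho gW^\dagger]$. By
Eq.(\ref{eq:intertwine}) its norm is at most
$\|\hat Yg\|+\|y\|k^{-1/2}$. Write $Y=M+M^\dagger$ with
$M=YH-\frac12HYH=MH$. Then $\hat M^\dagger\hat M\leq\|M\|^2\hat H$ by
the Cauchy--Schwarz inequality, and
$\|[\hat M,\hat M^\dagger]\|\leq\|M\|^2/k$. Hence
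$\|\hat Yg\|\leq\|M\|(2s^{-1/2}+k^{-1/2})$, which completes the proof.
\end{proof}

\begin{theorem}[Masking at lower Kraus rank]\label{thm:lowrank}
A channel $N$ on $\M_d$ is masking if it is non-unital, $\cS(N)=\M_d$,
and some pure state has an invertible image. For each $r\geq d$ these
conditions hold for almost every dilation $V:\C^d\to\C^d\otimes\C^r$.
\end{theorem}
\begin{proof}
Given $\epsilon$, take $k$ and $B$ from Lem.\ref{lem:vac}. Then
$\Phi(N^{\otimes(k+l)}\otimes\id)$ is within $\epsilon$ of
$\Phi'(B\otimes N^{\otimes l}\otimes\id)$, where
$\Phi'=\Phi(N^{\otimes k}\otimes\id\otimes\id)$. Lem.\ref{lem:comp}
applies to $N$ with $O=N(\1)-\1$. Letting $l\to\infty$ in
Prop.\ref{prop:crit} yields
$\lim_n\nu_n(N)\leq\epsilon+4\sqrt\epsilon$.

With $|0\rangle$ fixed, each condition fails only on the zero set of a
polynomial in the entries of $V$ and their conjugates. The isometries
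form a connected real analytic manifold, so it suffices to satisfy each
condition once. The Kraus operators $\{\kb0a\}_{a=0}^{d-1}$ satisfy the
first two, and $\{\kb aa\}_{a=0}^{d-1}$ are not needed: the third holds
for $\{U_a/\sqrt d\}_{a=0}^{d-1}$, where $U_a$ is the cyclic shift by
$a$.
\end{proof}

\section{Channels that do not Mask}\label{sec:obs}

Lower bounds on $\nu_n$ need an obstruction that, unlike the
determinant, tolerates a fixed error in any dimension. Our test channel
is the qutrit channel $S$ with dilation
\be
|j\rangle\mapsto|j\rangle\otimes\chi_j,\qquad \chi_0=|0\rangle,\quad
\chi_1=|1\rangle,\quad\chi_2=(|0\rangle+|1\rangle)/\sqrt2 .
\ee
Its environment is a qubit, and this qubit cannot be released gradually
unless the system has spare room. We show that noise with nearly
commuting Kraus operators provides no such room.

For a channel $N$ on $\M_d$ with Kraus operators $K_1,\ldots,K_r$ put
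\be
\rho_N=\frac1d\sum_{ij}\tr[K_i^\dagger K_j]\,\kb ji,\qquad
\Gamma_N=\frac1d\sum_{ijkl}\tr[K_i^\dagger K_jK_k^\dagger K_l]\,
\kb ji\otimes\kb lk .
\ee
Both are multiplicative under tensor products. Let $\psi$ be the
purification of $\tau_N$ given by the dilation; its marginal on $E$ is
$\rho_N$. Split the environment by an isometry $U:E\to E'\otimes E''$,
and let $\F$ swap two copies of $E'$. Expanding $\psi$ in Kraus
operators shows that the marginal of $U\psi$ on the reference and $E'$
has purity
\be\label{eq:purity}
\tfrac1d\tr\big[(U^\dagger)^{\otimes2}\,\F\,U^{\otimes2}\,\Gamma_N\big].
\ee
The maximum over $U$ defines the R\'enyi-2 entanglement of purification,
whose additivity is studied in \cite{FK}.

\begin{definition}[Classical model]
A \emph{classical model} of $N$ is a finite family of unit vectors
$\phi_x\in\C^r$, $x\in X$, with $\E_x\kb{\phi_x}{\phi_x}=\rho_N$ for
uniform $x$. Its \emph{defect} is
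$\xi=\|\Gamma_N-\E_x\kb{\phi_x}{\phi_x}^{\otimes2}\|_1$. Put
\be
G_{xy}=\avr{\phi_x|\phi_y}^2/|X|,\qquad
M_{xy}=|X|\,\big|(G^{1/2})_{xy}\big|^2 .
\ee
The matrix $M$ is doubly stochastic and positive semidefinite. The
\emph{gap} $\gamma$ is one minus its norm on the functions of mean zero.
\end{definition}

\begin{theorem}[A dimension independent lower bound]\label{thm:lower}
There is a universal $c_0>0$ with the following property. If $N$ has a
classical model with defect $\xi$ and gap $\gamma$, then for all $n$ and
all $\Lambda\in\I$,
\be
\|\tau_\Lambda-\tau_{S\otimes N^{\otimes n}}\|_1\geq
c_0\gamma^2-\big((1+\xi)^n-1\big).
\ee
The right-hand side is thus a lower bound on $\nu_n(N)$.
\end{theorem}
\begin{proof}
Let $\eta\leq1$ exceed the sum of the left-hand side and
$(1+\xi)^n-1$. We have to show $\gamma=O(\sqrt\eta)$; all implied
constants will be universal. By density we may assume that
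$\Lambda=\Lambda_m\cdots\Lambda_1$ with factors as close to $\id$ as we
wish. Dilating each factor gives a purification $\tilde\psi$ of
$\tau_\Lambda$ with environments $E_1,\ldots,E_m$. Each factor has one
dominant Kraus operator, so we can arrange that
$\|(\1-\Pi_s)\tilde\psi\|^2\leq\eta$ for a rank-one projector $\Pi_s$ on
$E_s$. Let $\psi$ be the purification of
$\tau_{S\otimes N^{\otimes n}}$. After enlarging $E_1$ if necessary,
Eq.(\ref{eq:uhl}) gives an isometry $U$ into $E_1\cdots E_m$ with
$\|U\psi-\tilde\psi\|^2\leq\eta$. For $x\in X^n$ write
$\phi_x=\bigotimes_i\phi_{x_i}$, and let $\F_s$ swap two copies of
$E_1\cdots E_s$.

\emph{Step 1: the environment vectors are nearly products.} Separate the
reference and $E_1\cdots E_s$ from the output and $E_{s+1}\cdots E_m$.
Only the system crosses this cut, so $\tilde\psi$ has Schmidt rank at
most $D=3d^n$. The marginal of $U\psi$ therefore has weight at least
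$1-\eta$ on a $D$-dimensional subspace, and its purity is at least
$(1-2\eta)/D$. Insert this in Eq.(\ref{eq:purity}). We have
$\Gamma_S=\E_j\kb{\chi_j}{\chi_j}^{\otimes2}$, and
$\Gamma_N^{\otimes n}$ is within $(1+\xi)^n-1\leq\eta$ of
$\E_x\kb{\phi_x}{\phi_x}^{\otimes2}$ in trace norm. It follows that the
marginals of the vectors $U(\chi_j\otimes\phi_x)$ on $E_1\cdots E_s$
have average purity at least $1-3\eta$. Let $1-\eta_x$ be the smallest
of the three purities for given $x$ and $s$. Then $\E\,\eta_x\leq9\eta$.

\emph{Step 2: the qubit is on one side of the cut.} With the singlet
$\chi_-=(|01\rangle-|10\rangle)/\sqrt2$ on two copies of the environment
of $S$, define
\be
\zeta_x=U^{\otimes2}(\chi_-\otimes\phi_x\otimes\phi_x),\qquad
q_s(x)=\avr{\zeta_x|\F_s|\zeta_x}\in[-1,1].
\ee
Each $U(\chi_j\otimes\phi_x)$ is within $\sqrt{2\eta_x}$ of a product
$u_j\otimes v_j$ of unit vectors. Put $a=|\avr{u_0|u_1}|^2$ and
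$b=|\avr{v_0|v_1}|^2$. Then $q_s(x)=a-b+O(\sqrt{\eta_x})$. From
$\chi_0\perp\chi_1$ we get $ab=O(\eta_x)$. The two Schmidt coefficients
of $(u_0\otimes v_0+u_1\otimes v_1)/\sqrt2$ have product
$\frac12\sqrt{(1-a)(1-b)}$, and this vector is within
$O(\sqrt{\eta_x})$ of $u_2\otimes v_2$. So $(1-a)(1-b)=O(\eta_x)$. These
two relations give $a+b=1+O(\eta_x)$ and $(a-b)^2=1+O(\eta_x)$. Hence,
for every $s$,
\be\label{eq:pm}
\E\,|q_s|\geq1-O(\sqrt\eta).
\ee

\emph{Step 3: at some time both sides are equally likely.} We have
$q_0=1$ and $q_m=-1$. The operator $\F_s-\F_{s-1}$ vanishes on the range
of $\Pi_s\otimes\Pi_s$, so
\[
|q_s(x)-q_{s-1}(x)|^2\leq4\|(\1-\Pi_s\otimes\Pi_s)\zeta_x\|^2
\leq4\sum_{j=0,1}\|(\1-\Pi_s)U(\chi_j\otimes\phi_x)\|^2 .
\]
The average of the last sum is at most
$3\|(\1-\Pi_s)U\psi\|^2\leq12\eta$. Thus $\E q_s$ moves in steps of size
$O(\sqrt\eta)$, and we can fix $s$ with $|\E q_s|=O(\sqrt\eta)$. Let
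$f(x)=\pm1$ be the sign of $q_s(x)$. By Eq.(\ref{eq:pm}),
$\E[fq_s]\geq1-O(\sqrt\eta)$ and ${\rm Var}f\geq1-O(\eta)$.

\emph{Step 4: the environment cannot know the side.} The function $q_s$
is the expectation of one fixed contraction in the states
$\phi_x\otimes\phi_x$. Regard $f$ as a diagonal matrix and put
$G_n=G^{\otimes n}$, which has trace one. By the polar decomposition and
H\"older's inequality,
\[
\E[fq_s]\leq\big\|\E_xf(x)\kb{\phi_x}{\phi_x}^{\otimes2}\big\|_1
=\|G_n^{1/2}fG_n^{1/2}\|_1\leq\|G_n^{1/4}fG_n^{1/4}\|_2 .
\]
The square of the last norm is $\E[f\,M^{\otimes n}f]$. Since
$M^{\otimes n}$ has the same gap as $M$, this is at most
$1-\gamma\,{\rm Var}f$. Comparison with Step 3 gives
$\gamma=O(\sqrt\eta)$.
\end{proof}

Call a channel \emph{pure dephasing} if it equals $\Ad_UN'$, where $U$
is unitary and the Kraus operators of $N'$ are diagonal in a common
orthonormal basis.

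\begin{theorem}[Characterization of Markovian masking channels]
\label{thm:markov}
Let $N$ be a Markovian channel on $\M_d$. If $N$ is pure dephasing, then
$\inf_n\nu_n(N)>0$. Otherwise $\nu_n(N)$ decays exponentially.
\end{theorem}
\begin{proof}
In the first case we may assume $U=\1$, so that $N$ has a dilation
$|x\rangle\mapsto|x\rangle\otimes\phi_x$. The $\phi_x$ form a classical
model with $\xi=0$. As $N$ is invertible, $G$ has no zero entry. If $M$
were reducible, then $G^{1/2}$ and hence $G$ would be block diagonal. So
$M$ is irreducible, $\gamma>0$, and Thm.\ref{thm:lower} applies.

For the converse write $N=e^{\cL}$ as in Eq.(\ref{eq:lind}) and put
$L_j(s)=e^{-sK}L_je^{sK}$. By the Dyson series, $\K(N)$ is spanned by
the products $e^KL_{j_1}(s_1)\cdots L_{j_m}(s_m)$ with $m\geq0$ and
$1\geq s_1\geq\cdots\geq s_m\geq0$. By analyticity the span is the same
without restrictions on the $s_i$. Hence $\K(N)=e^K{\cal A}$ for a
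unital algebra ${\cal A}\subseteq\cR(N)$. If ${\cal A}$ contains a
non-normal matrix, Thm.\ref{thm:main} applies. Otherwise polarization
gives $[A,B^\dagger]=0$ for all $A,B\in{\cal A}$, so ${\cal A}$ is
diagonal in some orthonormal basis. Then $N=\Ad_{e^K}\Sigma$, where
$\Sigma$ has diagonal Kraus operators and multiplies each matrix entry
by a non-zero number. The condition $\Sigma^*(|e^K|^2)=\1$ forces
$|e^K|$ to be diagonal. By the polar decomposition of $e^K$, the channel
$N$ is pure dephasing.
\end{proof}

The same bound settles the exact form of the tensor product question.

\begin{corollary}[Activation by a second copy]\label{cor:act}
There is a channel $T\notin\I$ with $T\otimes T\in\I$.
\end{corollary}
\begin{proof}
Let $\pi$ be the channel on $\M_k$ with Kraus operators $\1-\kb kk$ and
$\kb1k$. It is of the form constructed in Lem.\ref{lem:decay}, so
$\pi\in\I$. The identity on $\M_k$ has a one-point classical model with
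$\xi=0$ and $\gamma=1$, and $\|\tau_\pi-\tau_{\id}\|_1\to0$ as
$k\to\infty$. By Thm.\ref{thm:lower} we can fix $k$ such that
$T_0=S\otimes\pi\notin\I$.

Let $P$ project onto $(\C^3\otimes\C^{k-1})^{\otimes n}$. For large $n$
this is at most half of the space, so $UPU^\dagger\leq\1-P$ for a
unitary $U$. Lem.\ref{lem:decay} gives $\Lambda\in\I$ with
$\Lambda\geq\Ad_U(S\otimes\id)^{\otimes n}\Ad_P$. Then
$\Ad_{U^\dagger}\Lambda(\id\otimes\pi)^{\otimes n}\geq T_0^{\otimes n}$.
Both sides are channels, so they are equal and $T_0^{\otimes n}\in\I$.
Take for $T$ the last of the channels $T_0^{\otimes2^j}$, $j\geq0$, that
is not in $\I$.
\end{proof}

\section{Qubit Channels}\label{sec:qubit}

For qubits we can decide asymptotic divisibility in every case. We then
let the noise strength depend on the number of qubits and locate the
point at which masking begins.

\subsection{\bf Asymptotically divisible qubit channels}

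\begin{theorem}[Characterization of asymptotically divisible qubit
channels]\label{thm:qubit}
If a qubit channel $T$ is unital and has Kraus rank three, then
$\inf_n\nu(T^{\otimes n})>0$. Every other qubit channel is
asymptotically divisible.
\end{theorem}
By \cite[Thm.23]{WC} (see also \cite{DZ}), the indivisible qubit
channels are the unital ones of Kraus rank three together with their
images under invertible filtering. The theorem says that all non-unital
members of this class are asymptotically divisible. In contrast to the
notions of \cite{WC}, asymptotic divisibility is thus not invariant
under filtering.

\begin{proof}
Channels of Kraus rank at most two lie in $\I$ by \cite[Thm.19]{WC}, and
rank four is covered by Thm.\ref{thm:main}. Let $\K=\K(T)$ have
dimension three. If $\cS(T)\neq\M_2$, some Hermitian $Z\neq0$ is
orthogonal to $\cS(T)$. It is traceless, hence invertible, and
$\K Z\perp\K$. This is impossible for two three-dimensional subspaces of
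$\M_2$. Also $\dim\K|0\rangle+\dim\K|1\rangle\geq3$, so some pure state
has an invertible image. If $T$ is non-unital, Thm.\ref{thm:lowrank}
applies.

It remains to treat unital $T$ of rank three. Up to unitary conjugations
$T$ is then a mixture of conjugations by $\1,\sigma_x,\sigma_z$ with
positive weights $\mu_a$. So $T^{\otimes n}=\sum_P\mu_P\Ad_P$, where $P$
runs over the Pauli strings without $\sigma_y$. In this proof we write
$\avr X=2^{-n}\tr X$ and $|X|_2=\avr{X^\dagger X}^{1/2}$.

Let $\epsilon_0>0$ be small and $\delta=\epsilon_0^4$. Suppose that
$\nu(T^{\otimes n})<\delta$ for some $n$. We derive a contradiction, and
all $o(\cdot)$ terms refer to $\epsilon_0\to0$, uniformly in $n$. Some
$\Lambda$ within $\delta$ of $T^{\otimes n}$ is a product of channels
arbitrarily close to $\id$. Along the partial products the largest
eigenvalue of $\tau$ moves in arbitrarily small steps from $1$ to at
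most $\max_a\mu_a+\delta$. We can therefore write $\Lambda=AB$, where
$A,B$ are channels, $B$ is invertible, and
$\epsilon:=1-\|\tau_B\|\in[\epsilon_0,2\epsilon_0]$.

Choose mutually orthogonal Kraus operators $B_0,B_1,\ldots$ of $B$ with
$|B_0|_2^2=1-\epsilon$. After moving a unitary from $B$ to $A$ we have
$B_0\geq0$. Put
\be
B'=B-\Ad_{B_0},\qquad J=\1-B_0^2,\qquad\mbox{so that}\qquad
\avr J=\epsilon,\quad 0\leq\1-B_0\leq J\leq\1 .
\ee
By Eq.(\ref{eq:uhl}) there is an isometry $U$ such that the Kraus
operators $A_a$ of $A$ satisfy
\be\label{eq:Psi}
\sum_{a,b}|A_aB_b-\Psi_{ab}|_2^2\leq\delta,\qquad
\Psi_{ab}=\sum_PU_{ab,P}\sqrt{\mu_P}\,P .
\ee
The plan is to show that after one jump $B'$ a second jump is unlikely.
Then $A$ acts on the output of $B'$ as $T^{\otimes n}$ does, and this
produces a forbidden error $\sigma_y$.

\emph{Step 1: $B$ is nearly unital.} Put $\omega=B(\1)>0$, and let a bar
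denote entrywise conjugation. The $\Psi_{ab}$ are symmetric matrices, so
Eq.(\ref{eq:Psi}) gives
$\sum_{ab}|A_aB_b-(A_aB_b)^T|_2^2\leq4\delta$. Equivalently,
\be\label{eq:sym}
{\rm Re}\sum_{a,b}\avr{\bar A_a\bar B_bA_aB_b}\geq1-2\delta .
\ee
For any matrices $X,Y$, the Cauchy--Schwarz inequality bounds
$|\sum_b\avr{Y\bar B_bXB_b}|$ in two ways. The grouping
$(\bar B_bX)(B_bY)$ gives $|X|_2|Y|_2$, and the grouping
$(Y\bar B_b)(XB_b)$ gives $|X\omega^{1/2}|_2|Y\bar\omega^{1/2}|_2$. The
three lines theorem, applied to
$z\mapsto\sum_b\avr{Y\bar\omega^{1/4-z/2}\bar B_bX\omega^{1/4-z/2}B_b}$
on $0\leq{\rm Re}\,z\leq1$, then gives the bound
$|X\omega^{1/4}|_2|Y\bar\omega^{1/4}|_2$. Take $X=A_a$ and $Y=\bar A_a$
and sum over $a$. With Eq.(\ref{eq:sym}) we obtain
$\avr{\omega^{1/2}}\geq1-2\delta$. Since $\avr\omega=1$, this implies
$|\omega^{1/2}-\1|_2\leq2\sqrt\delta$ and
$\avr{|\omega-\1|}\leq4\sqrt\delta$.

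\emph{Step 2: a second jump is unlikely.} Let
\[
J'=\sum_a\sum_{b\geq1}\Psi_{ab}^\dagger\Psi_{ab}
=\sum_{P,Q}\Xi_{PQ}\sqrt{\mu_P\mu_Q}\,PQ,\qquad 0\leq\Xi\leq\1 .
\]
Then $0\leq J'\leq\1$, and $\avr{|J-J'|}\leq2\sqrt\delta$ by
Eq.(\ref{eq:Psi}). In particular
$\avr{J'}=\sum_P\mu_P\Xi_{PP}\leq3\epsilon$. Expand $J'=\sum_Wc_WW$ in
Pauli strings, and let $|W|$ be the number of non-identity factors. With
$\beta=\max_{a\neq b}2\sqrt{\mu_a\mu_b}<1$, a site-by-site computation
gives $\sum_{PQ\propto W}\sqrt{\mu_P\mu_Q}\leq\beta^{|W|}$. By the
Cauchy--Schwarz inequality,
\be
\sum_W\beta^{-|W|}|c_W|^2\leq\sum_{P,Q}|\Xi_{PQ}|^2\sqrt{\mu_P\mu_Q}
\leq\sum_P\mu_P(\Xi^2)_{PP}\leq3\epsilon .
\ee
For strings of low weight we use hypercontractivity \cite{MO},
\cite[Cor.2]{King}: the map $W\mapsto3^{-|W|/2}W$ is a contraction from
the normalized Schatten $4/3$-norm to the normalized $2$-norm. It gives
\be
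\sum_W3^{-|W|}|c_W|^2\leq\avr{J'^{\,4/3}}^{3/2}\leq(3\epsilon)^{3/2}.
\ee
Hence $\avr{J'^2}\leq3\epsilon\beta^k+3^k(3\epsilon)^{3/2}$ for every
$k$, so $\avr{J'^2}=o(\epsilon)$. As $\sqrt\delta\leq\epsilon^2$, also
$\avr{J^2}=o(\epsilon)$. Now $B'(\1)=J+\omega-\1$, and Step 1 yields
\be\label{eq:second}
\avr{JB'(\1)}=o(\epsilon).
\ee

\emph{Step 3: a forbidden error occurs.} For an operation $\Sigma$, let
$\ell(\Sigma)$ be the weight of $\tau_\Sigma$ outside the support of
$\tau_T^{\otimes n}$. It is the sum of the squared moduli of the
coefficients, in the Kraus operators of $\Sigma$, of all strings that
contain $\sigma_y$. Since $AB'\leq\Lambda$, we have
$\ell(AB')\leq\delta$. The dilations $V=\sum_bB_b\otimes|b\rangle$ of
$B$ and $V_0=\1\otimes|0\rangle$ of $\id$ satisfy
$(V-V_0)^\dagger(V-V_0)=2(\1-B_0)\leq2J$. Applying them to a
purification of $\tau_{B'}$, which has trace $\epsilon$, gives
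\[
\|\tau_{BB'}-\tau_{B'}\|_1\leq2\sqrt{2\epsilon\avr{JB'(\1)}}
=o(\epsilon)
\]
by Eq.(\ref{eq:second}). Compose with $A$ and replace $AB$ by
$T^{\otimes n}$. This shows
$\ell(T^{\otimes n}B')\leq2\delta+o(\epsilon)=o(\epsilon)$.

On the other hand, for any string $W\neq\1$, the product $PW$ contains
$\sigma_y$ with $\mu$-probability at least $\min_a\mu_a$. For $b\geq1$,
orthogonality gives
$|\avr{B_b}|^2=|\avr{(\1-B_0)B_b}|^2\leq\epsilon|B_b|_2^2$. Therefore
\[
\ell(T^{\otimes n}B')\geq\min_a\mu_a\sum_{b\geq1}
\big(|B_b|_2^2-|\avr{B_b}|^2\big)\geq\epsilon(1-\epsilon)\min_a\mu_a .
\]
This is a contradiction once $\epsilon_0$ is small enough in terms of
$T$.
\end{proof}

\subsection{\bf The threshold for thermal relaxation}

For $p,q\geq0$ with $p+q<1$, let $N_{p,q}$ be the qubit channel that
takes $|1\rangle$ to $|0\rangle$ with probability $p$, takes $|0\rangle$
to $|1\rangle$ with probability $q$, and multiplies the off-diagonal
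entries by $\sqrt{1-p-q}$. These are the Markovian channels generated by
emission and absorption. The case $q=0$ is amplitude damping, and $q=p$
corresponds to infinite temperature.

\begin{theorem}[Masking threshold]\label{thm:threshold}
There are universal constants $C,c>0$ such that, for all $n$ and
$0\leq q\leq p\leq1/4$,
\be
\nu_n(N_{p,q})\geq c\quad\mbox{if }np^2\leq c,\qquad\quad
\nu_n(N_{p,q})\leq C\Big(\frac{\ln(np^2)}{np^2}\Big)^{1/4}
\quad\mbox{if }np^2\geq2 .
\ee
\end{theorem}
\begin{proof}
These channels compose like their $2\times2$ transition matrices. One
finds $N_{p,q}=N_{pq/(1-p),q}N_{p,0}$ and
$N_{p,p}=N_{pw,(1-p)w}N_{p,q}$ with $w=(p-q)/(1-p-q)$. By
Eq.(\ref{eq:mono}) it suffices to prove the lower bound for $q=p$ and
the upper bound for $q=0$.

\emph{Lower bound.} A Pauli channel $\sum_{a=0}^3\mu_a\Ad_{\sigma_a}$
has the classical model $\phi_x=\sum_a\sqrt{\mu_a}\,x_a|a\rangle$, where
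$x_0=1$ and $x_1,x_2,x_3$ are independent signs. The numbers
$\frac12\tr[\sigma_i\sigma_j\sigma_k\sigma_l]$ and $\E[x_ix_jx_kx_l]$
differ only if all four indices are distinct, or if they form a pattern
$abab$ with distinct $a,b\neq0$. Summing over these entries gives
\be\label{eq:xi}
\xi\leq24\sqrt{\mu_1\mu_2\mu_3}+4(\mu_1\mu_2+\mu_1\mu_3+\mu_2\mu_3).
\ee
As $\mu_0\to1$, both $G$ and $M$ tend to the projector onto the
constants, so $\gamma\to1$. The channel $N_{p,p}$ has $\mu_1=\mu_2=p/2$
and $\mu_3=(1-\sqrt{1-2p})^2/4\leq p^2$, whence $\xi=O(p^2)$. If $np^2$
is small, then so are $p$ and $n\xi$, and Thm.\ref{thm:lower} gives the
claim.

\emph{Upper bound.} Put $k=\lfloor n/2\rfloor$ and
$T=N_{p,0}^{\otimes k}$. Let $m\geq2$ be an integer with
\be\label{eq:m}
kp^2\geq32m^2\ln(4m^2).
\ee
The dual of amplitude damping preserves diagonal matrices, and
$N_{t,0}^{\otimes k}$ turns a string of Hamming weight $w$ into one
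whose weight has the binomial law ${\rm Bin}(w,1-t)$. All estimates
below are therefore classical.

Let $F$ project onto the strings whose weight is at least $k/2$ and lies
in a given residue class modulo $m$. For some class, $F$ has rank at
least $2^k/(2m)$. An input of weight $w<k/2$ never reaches $F$. For
$w\geq k/2$, Fourier inversion bounds the probability of reaching it by
\[
\frac1m+\max_{0<a<m}\big|1-p+pe^{2\pi ia/m}\big|^w
\leq\frac1m+e^{-2pk/m^2}\leq\frac2m .
\]
So $T$ has a $(\frac1{2m},\frac2m)$-vacancy.

To compress $T$, we interrupt the damping at a random time and record
that time. Write $T=A_jB_j$ with channels $A_j$ and
$B_j=N_{jp/m,0}^{\otimes k}$, $j=1,\ldots,m$. Let $u=kp/(8m)$, and let
$P$ project onto the strings whose weight differs from $k/2$ by more
than $u$. By Hoeffding's inequality $\tr P\leq\kappa2^k$, where
$\kappa=2e^{-2u^2/k}\leq1/(2m^2)$.

Fix an input weight $w$. If one of the means $w(1-jp/m)$ is within $2u$
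of $k/2$, then $w\geq k/4$, and consecutive means are at least $2u$
apart. So this happens for at most three $j$. For every other $j$ the
output lies in $\1-P$ with probability at most $\kappa$. Hence
$\|\sum_jB_j^*(\1-P)\|\leq3+m\kappa\leq4$. Put
$\cE=\frac1m\bigoplus_j\Ad_PB_j$, and let $\cD$ apply $A_j$ to block
$j$. Eq.(\ref{eq:gentle}), applied to the channel
$\frac1m\bigoplus_jB_j$, shows that $T$ is
$(\frac1{2m},\frac4{\sqrt m})$-compressible.

Prop.\ref{prop:crit} with $B=T$ now gives
$\nu_n(N_{p,0})\leq23/\sqrt m$. For large $np^2$, Eq.(\ref{eq:m}) allows
$m$ of order $\sqrt{np^2/\ln(np^2)}$. For bounded $np^2\geq2$ the claim
follows from $\nu_n\leq2$.
\end{proof}

\begin{remark}
The depolarizing channel $\rho\mapsto(1-2p)\rho+p\1\tr\rho$ is $N_{p,p}$
followed by dephasing, so it obeys the same upper bound. For this
channel Eq.(\ref{eq:xi}) only gives $\xi=O(p^{3/2})$. Its threshold thus
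lies between the orders $n^{-2/3}$ and $n^{-1/2}$, and we have not
determined it.
\end{remark}

\section{Conclusion}

Whether a channel is infinitesimal divisible is a sharp question for a
small system, but generically it does not remain so under tensor
products. A little noise on many particles frees enough of their own
Hilbert space to replace the memory of any environment, up to an
exponentially small error. Among Markovian kinds of noise only pure
dephasing lacks this effect. For relaxing qubits an expected number of
errors of order $\sqrt n$ marks the transition.

The master equations constructed here couple many particles, and we make
no claim about their efficiency. Read as a limitation, the results say
that a robust test for memory in a large noisy system needs more than
one snapshot of the whole. It has to use intermediate times or further
assumptions, such as locality of the generator.

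Two questions are left open. For $d>2$ our conditions for asymptotic
divisibility are only sufficient, and they do not cover generic channels
of Kraus rank below $d$. For depolarizing qubits the threshold exponent
is undetermined; it appears to be tied to the entanglement of
purification of many slightly noisy singlets.

\begin{thebibliography}{30}

\bibitem{WC} M.M. Wolf, J.I. Cirac, {\it Dividing quantum channels},
Commun. Math. Phys. {\bf 279}, 147 (2008); math-ph/0611057.
\bibitem{snapshot} M.M. Wolf, J. Eisert, T.S. Cubitt, J.I. Cirac, Phys.
Rev. Lett. {\bf 101}, 150402 (2008).
\bibitem{RHP} \'A. Rivas, S.F. Huelga, M.B. Plenio, Rep. Prog. Phys.
{\bf 77}, 094001 (2014).
\bibitem{DZP} D. Davalos, M. Ziman, C. Pineda, Quantum {\bf 3}, 144
(2019).
\bibitem{CG} M.C. Caro, B.R. Graswald, J. Math. Phys. {\bf 62}, 042203
(2021); arXiv:2009.06666.
\bibitem{DZ} D. Davalos, M. Ziman, Phys. Rev. Lett. {\bf 130}, 080801
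(2023); arXiv:2203.13451.
\bibitem{vE} F. vom Ende, {\it A sufficient criterion for divisibility
of quantum channels}, arXiv:2407.17103 (2024).
\bibitem{CEW} T.S. Cubitt, J. Eisert, M.M. Wolf, Commun. Math. Phys.
{\bf 310}, 383 (2012).
\bibitem{BCF} F. Benatti, D. Chru\'sci\'nski, S. Filippov, Phys. Rev. A
{\bf 95}, 012112 (2017).
\bibitem{HM} U. Haagerup, M. Musat, Commun. Math. Phys. {\bf 303}, 555
(2011).
\bibitem{OKW} J.A. Owen, A. Kolchinsky, D.H. Wolpert, New J. Phys.
{\bf 21}, 013022 (2019); arXiv:1709.00765.
\bibitem{LV} S. Lloyd, L. Viola, Phys. Rev. A {\bf 65}, 010101(R)
(2001).
\bibitem{KL} K. Korzekwa, M. Lostaglio, Phys. Rev. X {\bf 11}, 021019
(2021).
\bibitem{fridge} M. Ben-Or, D. Gottesman, A. Hassidim, {\it Quantum
refrigerator}, arXiv:1301.1995 (2013).
\bibitem{QRST} C.H. Bennett, I. Devetak, A.W. Harrow, P.W. Shor,
A. Winter, IEEE Trans. Inf. Theory {\bf 60}, 2926 (2014).
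\bibitem{THLD} B.M. Terhal, M. Horodecki, D.W. Leung, D.P. DiVincenzo,
J. Math. Phys. {\bf 43}, 4286 (2002).
\bibitem{CW} M. Christandl, A. Winter, IEEE Trans. Inf. Theory {\bf 51},
3159 (2005).
\bibitem{GKS} V. Gorini, A. Kossakowski, E.C.G. Sudarshan, J. Math.
Phys. {\bf 17}, 821 (1976); G. Lindblad, Commun. Math. Phys. {\bf 48},
119 (1976).
\bibitem{NC} M.A. Nielsen, I.L. Chuang, {\it Quantum Computation and
Quantum Information}, Cambridge University Press (2000), Ch.9.
\bibitem{Goodman} G.S. Goodman, Z. Wahrscheinlichkeitstheorie verw.
Gebiete {\bf 16}, 165 (1970).
\bibitem{DKG} R. Demkowicz-Dobrza\'nski, J. Ko{\l}ody\'nski,
M. Gu\c{t}\u{a}, Nat. Commun. {\bf 3}, 1063 (2012); S. Zhou, L. Jiang,
PRX Quantum {\bf 2}, 010343 (2021).
\bibitem{FK} S. Faraji, Z. Baghali Khanian, {\it Additivity results for
the R\'enyi-2 entanglement of purification}, arXiv:2605.15439 (2026).
\bibitem{MO} A. Montanaro, T.J. Osborne, {\it Quantum boolean
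functions}, Chicago J. Theoret. Comput. Sci. (2010).
\bibitem{King} C. King, Commun. Math. Phys. {\bf 328}, 285 (2014);
arXiv:1210.8412.

\end{thebibliography}
\end{document}
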